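\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}

\title{On the energy--angular momentum inequality for asymptotically anti-de Sitter initial data without a spin assumption}
\author{Claude}
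\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sharp bound of angular momentum by energy for maximal asymptotically anti-de Sitter initial data sets whose metric has a rotational Killing field. The result holds in every dimension $n\geq4$, for arbitrary topology and arbitrary further ends, and uses no spin structure. Under torus symmetry it gives $E\geq|\J_1|+\dots+|\J_m|$, where $m=\lfloor n/2\rfloor$. The case of equality is also treated.
\end{abstract}

\section{Introduction}

An initial data set $(M^n,g,K)$ is called asymptotically anti-de Sitter if it has an end that approaches $(\mathbb H^n,b,0)$, a constant time slice of anti-de Sitter spacetime. Each Killing field of that spacetime gives a global charge. Among the charges are the energy $E$ and the angular momenta $\J_1,\dots,\J_m$ in $m=\lfloor n/2\rfloor$ mutually orthogonal planes. In its full form, the positive mass conjecture says that under the dominant energy condition every future causal Killing field has nonnegative charge. The fields
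\begin{equation}\label{eq:xi}
\xi=\partial_t+\lambda_1\partial_{\phi_1}+\dots+\lambda_m\partial_{\phi_m},\qquad|\lambda_i|\leq1,
\end{equation}
are future causal, so the conjecture contains the inequality
\begin{equation}\label{eq:BPS}
E\geq|\J_1|+\dots+|\J_m|,
\end{equation}
known in physics as a BPS bound.

For spin manifolds, inequalities of this kind follow from Witten's argument. See Gibbons, Hull and Warner \cite{GHW}, Maerten \cite{Maerten} and Chru\'sciel, Maerten and Tod \cite{CMT}, and see Hirsch and Zhang \cite{HZ} for rigidity. This settles dimension three.

Without a spin structure, positivity of the mass of asymptotically hyperbolic manifolds is now known in all dimensions. This is due to the reduction of Chru\'sciel and Delay \cite{CD}, the dimension descent of Brendle and Wang \cite{BW}, and the work of Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ} and of Tsang \cite{Tsang}. It gives $E\geq0$ when $\tr_gK=0$, but it says nothing about the charges that involve $K$. The non-spin anti-de Sitter problem is pointed out in \cite{HKLZ}.

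Cha and Khuri \cite{CK} and Meco \cite{Meco} approach that problem through the generalized Jang equation of Bray and Khuri \cite{BK}, coupled to an equation for the warping factor. Assuming that the coupled system has a solution, Meco shows that the mass vector of $g$ is future causal. These reductions compare the data with graphs in a static spacetime, so they are tied to hypersurface orthogonal Killing fields. The fields that give \eqref{eq:BPS} are far from that. If $n=2m$ and all $|\lambda_i|=1$, then $\xi$ has constant length and its dual one-form is a contact form.

Nor is it evident that such a bound should survive without spinors. Comp\`ere, Copsey, de Buyl and Mann \cite{CCBM} found smooth, highly symmetric solitons of five-dimensional supergravity that violate the charged version of \eqref{eq:BPS}. In the asymptotically flat case, Gibbons and Warner \cite{GW} traced the violation to the absence of a spin structure.

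Our main result, Theorem \ref{thm:main}, concerns maximal data for which $Z=\sum\lambda_i\partial_{\phi_i}$ extends to a Killing field of $g$. It shows that the charge of \eqref{eq:xi} is nonnegative,
\[
E\geq|\lambda_1\J_1+\dots+\lambda_m\J_m|,
\]
and that equality forces $K\equiv0$ and $E=0$. No symmetry is required of $K$, and the orbits of $Z$ need not be closed. The topology, the zero set of $Z$ and the other ends of $M$ are arbitrary, so black holes are included. For torus symmetric metrics we obtain \eqref{eq:BPS}, which to our knowledge was previously available only through spinors.

The result falls short of the full conjecture, since both the Killing field and the maximality are used in the proof. It also does not address the solvability of the coupled systems in \cite{CK,Meco}.

The Jang deformation stretches the metric along a gradient. We instead shrink it along $Z$, by a factor that solves one linear equation. The twist of $Z$ then raises the scalar curvature, while the mass drops by at least the angular momentum. The curvature formula behind this is the classical Kaluza--Klein formula \cite[Chapter 9]{Besse}. Absorbing a momentum flux into the Dirichlet energy of a scaling factor is an idea of Schoen and Yau \cite{SY}. The main technical point is that the deformation is singular along the zero set of $Z$, which may reach infinity.

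Section \ref{sec:prelim} fixes the setting. Barriers are constructed in Section \ref{sec:barriers} and used in Section \ref{sec:bvp} to solve the linear equation. Section \ref{sec:metric} produces a smooth deformed metric, and Section \ref{sec:mass} computes its mass and proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq4$. We identify $\mathbb H^n$ with $\mathbb R^n\ni y$, so that $|y|=\sinh r$ and $b=dr^2+\sinh^2r\,\sigma$, where $\sigma$ is the round metric. We put
\[
V:=\cosh r,\qquad\mathcal N:=\operatorname{span}\{V,y^1,\dots,y^n\},\qquad\partial_{\phi_i}:=y^{2i-1}\partial_{2i}-y^{2i}\partial_{2i-1}.
\]
A tensor belongs to $C^{k,\alpha}_\tau$ if its $C^{k,\alpha}$ norm on unit balls is $O(V^{-\tau})$.

\begin{definition}\label{def:AdS}
Let $(M^n,g)$ be smooth, connected, complete and without boundary, and let $K$ be a smooth symmetric $2$-tensor. We call $(M,g,K)$ \emph{asymptotically anti-de Sitter} along an end $\E$ if the closure of $\E$ has a chart onto $\{r\geq r_0\}$ in which
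\[
g-b\in C^{2,\alpha}_\tau,\qquad K\in C^{1,\alpha}_\tau,\qquad V\big(\Scal^g+n(n-1)\big)\in L^1(\E),
\]
for some $\alpha\in(0,1)$ and $\tau>n/2$. Nothing is assumed about $M\setminus\E$.
\end{definition}

We may assume that $\tau<n$. Note that $\tau>2$. We write $S_R=\{r=R\}$ and $A_R=\{r_0<r<R\}$. Integrals are taken with respect to $g$ unless stated otherwise.

The \emph{dominant energy condition} is $\mu\geq|J|_g$, where
\[
2\mu=\Scal^g+n(n-1)+(\tr_gK)^2-|K|_g^2,\qquad J=\div_gK-d\tr_gK.
\]
The data are \emph{maximal} if $\tr_gK=0$. Set $P:=\frac12(\Scal^g+n(n-1))$. Maximal data with the dominant energy condition satisfy
\begin{equation}\label{eq:P}
P\geq|J|+\tfrac12|K|^2.
\end{equation}

Let $\gamma=g-b$ and $c_n^{-1}=2(n-1)\omega_{n-1}$. For $N\in\mathcal N$ and a Killing field $Y$ of $b$, the charges are (see \cite{CH,CMT})
\begin{align}
\M_g(N)&=c_n\lim_{R\to\infty}\int_{S_R}\big[N(\div_b\gamma-d\tr_b\gamma)+(\tr_b\gamma)\,dN-\gamma(\nabla^bN,\cdot)\big](\partial_r)\,d\mu^b,\label{eq:mass}\\
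\J(Y)&=2c_n\lim_{R\to\infty}\int_{S_R}\big(K-(\tr_gK)g\big)(Y,\nu).\notag
\end{align}
The second limit exists under \eqref{eq:P}, by the divergence theorem. We put $E=\M_g(V)$ and $\J_i=\J(\partial_{\phi_i})$.

We recall from \cite{CH} that when $\gamma\in C^2_\tau$, the flux of $V$ through $S_R$ in \eqref{eq:mass} differs from $\int_{A_R}2VP$ by a quantity that converges as $R\to\infty$. Hence, if $P\geq0$, boundedness of the flux implies $VP\in L^1(\E)$.

We use the following two results.

\begin{theorem}[{\cite[Theorem 1.6]{Tsang}}]\label{thm:PMT}
Let $(M^n,g)$, $n\geq4$, be complete, with an end $\E$ along which $g$ is as in Definition \ref{def:AdS}. If $\Scal^g\geq-n(n-1)$, then $\M_g$ is future causal or zero. In particular $E\geq0$.
\end{theorem}

\begin{theorem}[\cite{HJM}, combined with Theorem \ref{thm:PMT}]\label{thm:HJM}
If in addition $M\setminus\E$ is compact and $E=0$, then $(M,g)$ is isometric to $(\mathbb H^n,b)$.
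\end{theorem}

\begin{definition}\label{def:rot}
A \emph{rotation field} is a Killing field $Z\not\equiv0$ of $(M,g)$ that equals $\sum_i\lambda_i\partial_{\phi_i}$ in $\E$, with $|\lambda_i|\leq1$ for all $i$.
\end{definition}

Fix a rotation field $Z$. Its orbits in $\E$ are bounded, so the closure of its flow in the isometry group is a torus $T$. \emph{Invariant} will mean $T$-invariant. The functions $r$, $V$ and $P$ are invariant. We set
\[
a:=|Z|_g,\qquad F:=\{Z=0\},\qquad M_0:=M\setminus F,
\]
and on $M_0$ we let $e:=Z/a$ and $\theta:=g(e,\cdot)$. The set $F$ is a union of submanifolds of codimension at least two. On $F$ we have $\nabla Z\neq0$, and $a$ is locally comparable to the distance from $F$. The bound $|\lambda_i|\leq1$ gives
\begin{equation}\label{eq:aV}
a\leq(1+o(1))V\quad\text{as }r\to\infty.
\end{equation}
Smoothing the distance from a $T$-orbit and averaging over $T$ gives a smooth proper invariant function $f_0\geq0$ with $|\nabla f_0|\leq2$.

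Near a point of $M_0$ we may write $Z=\partial_s$ and $g=q+a^2(ds+B)^2$, where $q$, $a$ and $B$ are defined on the local orbit space. The \emph{twist} $\varpi\geq0$ of $Z$ is given by
\[
\varpi^2:=\tfrac14a^2|dB|^2=a^{-2}\big(|\nabla Z|^2-2|\nabla a|^2\big),
\]
with tensor norms. We will work with the operator
\[
Lf:=a^{-1}\div_g(a\nabla f)=\Delta f+\langle\nabla\log a,\nabla f\rangle.
\]

\begin{proposition}\label{prop:formulas}
The following hold on $M_0$.
\begin{enumerate}
\item[(i)] If $f$ is invariant, then $\langle\nabla\log a,\nabla f\rangle=\Hess f(e,e)$.
\item[(ii)] $L\log a=|\nabla\log a|^2+\varpi^2-\Ric(e,e)$.
\item[(iii)] If $\varphi>0$ is invariant, then $g_\varphi:=g+(\varphi^2-1)\,\theta\otimes\theta$ has
\begin{equation}\label{eq:scal}
\Scal^{g_\varphi}=\Scal^g-\frac{2L\varphi}{\varphi}+(1-\varphi^2)\varpi^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
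Part (i) follows from $Zf=0$ and $\nabla_ZZ=-a\nabla a$. Part (ii) follows from $L\log a=\Delta a/a$ and the Bochner formula $\frac12\Delta a^2=|\nabla Z|^2-\Ric(Z,Z)$.

For (iii), the Kaluza--Klein formula reads
\[
\Scal^g=\Scal^q-2a^{-1}\Delta^qa-\tfrac14a^2|dB|^2.
\]
The metric $g_\varphi$ has the same $q$ and $B$, with $a$ replaced by $a\varphi$. It remains to note that $\Delta^q\varphi+2\langle\nabla\log a,\nabla\varphi\rangle=L\varphi$.
\end{proof}

\section{Barriers at infinity and at the axis}\label{sec:barriers}

The drift of $L$ is unbounded near $F$. However, by Proposition \ref{prop:formulas}(i), on invariant functions $L$ agrees with $(g^{ij}+e^ie^j)\nabla_i\nabla_j$. For this reason the error terms below are uniform up to $F$.

\begin{lemma}\label{lem:infinity}
As $r\to\infty$ we have $Lr=n+o(1)$. For $r$ sufficiently large,
\[
LV^{-n}\leq0,\qquad L(V^{-n}+V^{-n-1})\geq0,\qquad LV^{-\tau}\leq-cV^{-\tau},\qquad L\big(V^{\frac12-n}a^{-\frac12}\big)\leq0,
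\]
for some $c>0$.
\end{lemma}

\begin{proof}
The first claim follows from $\Hess r=g-dr^2+o(1)$ and $e(r)=0$. Next, $\Hess V=V(g+O(V^{-\tau}))$. Up to errors $O(V^{-\tau})$ we therefore have
\begin{equation}\label{eq:logV}
|\nabla\log V|^2=1-V^{-2},\qquad\langle\nabla\log a,\nabla\log V\rangle=1,\qquad L\log V=n+V^{-2}.
\end{equation}
Using $Lf/f=L\log f+|\nabla\log f|^2$ we find
\[
LV^{-p}=V^{-p}\big(p(p-n)-p(p+1)V^{-2}+O(V^{-\tau})\big).
\]
Since $2<\tau<n$, this gives the first three inequalities.

Now let $p=n-\frac12$ and $f=V^{-p}a^{-1/2}$. By \eqref{eq:logV}, Proposition \ref{prop:formulas}(ii) and $\Ric(e,e)=-(n-1)+O(V^{-\tau})$,
\[
\frac{Lf}{f}=\tfrac14\big(1-|\nabla\log a|^2\big)-\tfrac12\varpi^2-p(p+1)V^{-2}+O(V^{-\tau}).
\]
The first two identities in \eqref{eq:logV} and the Cauchy--Schwarz inequality give $|\nabla\log a|\geq1-O(V^{-\tau})$. Hence $Lf\leq0$ for large $r$.
\end{proof}

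\begin{lemma}\label{lem:axis}
Let $\zeta\geq0$ be smooth and invariant on $M$. Then $L(\zeta^4a^{-1/2})$ is bounded above on $M_0\cap U$ for every bounded set $U\subset M$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:formulas}(ii) gives
\[
La^{-1/2}=a^{-1/2}\big(-\tfrac14|\nabla\log a|^2-\tfrac12\varpi^2+\tfrac12\Ric(e,e)\big)\leq a^{-1/2}\Big(-\frac{|\nabla Z|^2}{8a^2}+\tfrac12\Ric(e,e)\Big).
\]
On $U$ the function $|\nabla Z|^2+a^2$ has a positive lower bound, so the right hand side is at most $a^{-1/2}(C-ca^{-2})$. The first order terms in $\zeta$ that contain $\nabla a$ cancel, and we get
\[
L(\zeta^4a^{-1/2})=\zeta^4La^{-1/2}+a^{-1/2}\Delta\zeta^4\leq a^{-1/2}\zeta^2\big(C'-c\zeta^2a^{-2}\big)\leq\frac{C'^2}{4c}\,a^{3/2}.\qedhere
\]
\end{proof}

\section{A degenerate boundary value problem}\label{sec:bvp}

Since $F$ has codimension at least two, $a$ is locally a Muckenhoupt $A_2$ weight. By Fabes, Kenig and Serapioni \cite{FKS}, the Poincar\'e and Sobolev inequalities hold for this weight. Consequently the De Giorgi--Nash--Moser theory applies on all of $M$ to $L$ plus a locally bounded potential. In particular, weak solutions are locally H\"older continuous and nonnegative ones satisfy the Harnack inequality. Nonnegative supersolutions satisfy the weak Harnack inequality. Equations on $M$ are understood in this weak sense.

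We call a function $h\geq0$ \emph{admissible} if it is smooth and invariant, and vanishes in $\E$ for large $r$. Exhaust $M$ by the invariant domains
\[
\Omega_j:=(\{f_0<t_j\}\setminus\E)\cup A_j,
\]
where $t_j\nearrow\infty$ are large regular values of $f_0$. Then $\partial\Omega_j=S_j\cup\Sigma_j$, where $\Sigma_j$ lies in the other ends and may be empty.

For admissible $h$, let $\varphi_j$ be the minimizer of
\[
I_h(\varphi):=\int_{\Omega_j}a\big(|\nabla\varphi|^2+h\varphi^2\big),\qquad\varphi|_{S_j}=1,\quad\varphi|_{\Sigma_j}=0.
\]
It is unique, hence invariant. It satisfies $L\varphi_j=h\varphi_j$ and $0\leq\varphi_j\leq1$. When extended by its boundary values, $\varphi_j$ is a competitor on all later domains, with the same energy if $j$ is large. So $I_h(\varphi_j)$ is eventually nonincreasing, and we define
\[
\C(h):=\lim_{j\to\infty}I_h(\varphi_j).
\]

\begin{proposition}\label{prop:solution}
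The functions $1-\varphi_j$ converge locally uniformly to an invariant solution $w_h$ of
\begin{equation}\label{eq:w}
-Lw_h=h(1-w_h),
\end{equation}
which is continuous on $M$ and smooth on $M_0$. It has the following properties.
\begin{enumerate}
\item[(a)] $0\leq w_h<1$, and $w_h=O(V^{-n})$ in $\E$.
\item[(b)] If $h\geq h'$ then $w_h\geq w_{h'}$. If $h\not\equiv0$, then $w_h>0$ on $M$ and $w_h\geq cV^{-n}$ in $\E$ for some $c>0$.
\item[(c)] $\displaystyle\lim_{R\to\infty}\frac nR\int_{A_R}a\,w_h=\C(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r_*$ so that $h=0$ and Lemma \ref{lem:infinity} applies on $\{r\geq r_*\}$. The maximum principle gives
\[
1-\varphi_j\leq(\cosh r_*)^nV^{-n}\quad\text{on }\{r_*\leq r\leq j\}.
\]
For large $l>j$, minimality of $\varphi_l$ gives $I_h(\varphi_j-\varphi_l)=I_h(\varphi_j)-I_h(\varphi_l)$, which tends to zero. Together with the barrier and the local H\"older estimates, this shows that $\varphi_j$ converges, locally uniformly and in energy, to a solution $\varphi=1-w_h$. Since $\varphi\geq0$ and $\varphi\to1$ in $\E$, the Harnack inequality gives $\varphi>0$. This proves (a).

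Monotonicity in $h$ follows from the maximum principle on $\Omega_j$. If $h\not\equiv0$, then $w_h$ is a nonnegative supersolution of $L$ that is not identically zero, so it is positive. Comparison with a small multiple of $V^{-n}+V^{-n-1}$ on $\{r\geq r_*\}$ completes the proof of (b).

For (c), let $r_*<R<j$. Let $\eta$ be the function that equals $(r-r_*)/(R-r_*)$ on $\{r_*\leq r\leq R\}$, equals $1$ for $r\geq R$, and vanishes elsewhere. Testing the equation for $\varphi_j$ with $\varphi_j-\eta$ gives $I_h(\varphi_j)=\int a\langle\nabla\varphi_j,\nabla\eta\rangle$. In the limit,
\[
-\int_{\{r_*<r<R\}}a\langle\nabla w_h,\nabla r\rangle=(R-r_*)\,\C(h).
\]
We integrate by parts. The boundary terms are bounded, because $aw_h=O(V^{1-n})$. Hence $\int_{\{r_*<r<R\}}aw_h\,Lr=R\,\C(h)+O(1)$, and (c) follows from $Lr=n+o(1)$.
\end{proof}

The quantity $\C(h)$ controls the angular momentum.

\begin{proposition}\label{prop:J}
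Suppose that the data are maximal and satisfy the dominant energy condition. If $h\leq P$ is admissible, then
\[
|\J(Z)|\leq2c_n\Big(\C(h)+\int_Ma(P-h)\Big).
\]
\end{proposition}

\begin{proof}
Since $K$ is symmetric and $Z$ is Killing, $\div(K(Z,\cdot))=J(Z)$. Therefore
\[
\int_{S_j}K(Z,\nu)=\int_{\Omega_j}\varphi_j^2J(Z)+2\varphi_jK(Z,\nabla\varphi_j).
\]
Let $X$ be the part of $K(e,\cdot)$ orthogonal to $e$. Its components occur twice in $K$, so $|X|^2\leq\frac12|K|^2$. As $\nabla\varphi_j$ is orthogonal to $e$, the integrand on the right is bounded in absolute value by
\[
a\big(\varphi_j^2|J|+\varphi_j^2|X|^2+|\nabla\varphi_j|^2\big)\leq a\big(|\nabla\varphi_j|^2+P\varphi_j^2\big),
\]
where we used \eqref{eq:P}. Since $\varphi_j^2\leq1$, the integral is at most $I_h(\varphi_j)+\int_Ma(P-h)$ in absolute value. Now let $j\to\infty$.
\end{proof}

We also need a supersolution that blows up along all of $F$.

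\begin{proposition}\label{prop:G}
There is a smooth invariant function $G>0$ on $M_0$ such that $LG\leq0$ and $G\to\infty$ at every point of $F$. Moreover, for large $r$,
\[
G=V^{\frac12-n}a^{-\frac12}+v,\qquad\text{where } Lv=0\text{ and }0\leq v\leq CV^{-n}.
\]
\end{proposition}

\begin{proof}
Choose smooth invariant functions $\zeta_k\geq0$, $k\geq0$, with locally finite supports, such that the sets $\{\zeta_k>0\}$ cover $M$. We take $\zeta_0$ to be supported in $\E$, with $\zeta_0^4=V^{1/2-n}$ on $\{r\geq r_0+1\}$. For $k\geq1$ we take $\zeta_k$ to have compact support disjoint from $\{r\geq r_0+2\}$.

Let $s_k=\zeta_k^4a^{-1/2}$. By Lemmas \ref{lem:infinity} and \ref{lem:axis} there are compactly supported admissible functions $h_k\not\equiv0$ with $Ls_k\leq h_k$ on $M_0$. For $k\geq1$ they can be chosen to vanish on $\{r\geq r_0+3\}$. By Proposition \ref{prop:solution}, the functions
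\[
v_k:=\frac{w_{h_k}}{\min_{\supp h_k}(1-w_{h_k})}
\]
are bounded, positive and $O(V^{-n})$, and they satisfy $-Lv_k\geq h_k$. Thus $L(s_k+v_k)\leq0$.

Put $G=s_0+v_0+\sum_{k\geq1}\delta_k(s_k+v_k)$. Here the constants $\delta_k>0$ are chosen so small that the series converges in $C^\infty_{\rm loc}(M_0)$ and $\sum\delta_kv_k\leq V^{-n}$ in $\E$. Then $G$ has the stated properties.
\end{proof}

\section{The deformed metric}\label{sec:metric}

By \eqref{eq:scal}, if $h\leq P$ then $g_\varphi$ with $\varphi=1-w_h$ has scalar curvature at least $-n(n-1)$ on $M_0$. However, this metric has conical singularities along $F$. We remove them by modifying $w_h$.

Fix a smooth convex function $\beta$ with $\beta(t)=0$ for $t\leq1$ and $\beta(t)=t-2$ for $t\geq3$. For $t\geq0$ it satisfies
\begin{equation}\label{eq:beta}
0\leq\beta'\leq1,\qquad\beta-t\beta'\leq0,\qquad\max(t-2,0)\leq\beta(t)\leq t.
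\end{equation}
Given an admissible $h$ and $\epsilon>0$, we write $w=w_h$ and define
\[
w_\epsilon:=\epsilon G\,\beta\Big(\frac{w}{\epsilon G}\Big),\qquad g_\epsilon:=g_{1-w_\epsilon}.
\]
Since $w<1$ and $G\to\infty$ along $F$, the function $w_\epsilon$ vanishes near $F$. By \eqref{eq:beta},
\begin{equation}\label{eq:sandwich}
\max(w-2\epsilon G,0)\leq w_\epsilon\leq w<1.
\end{equation}
Hence $g_\epsilon$ is a smooth Riemannian metric on $M$, equal to $g$ near $F$.

The function $k$ in the next statement is needed only for the case of equality, and $k\equiv0$ is allowed.

\begin{proposition}\label{prop:metric}
Suppose that $P\geq0$ and that $h$ is admissible with $h\leq P+k$. Here $k\in C_c^\infty(M_0)$ is nonnegative and satisfies $2k<w_h\varpi^2$ on $\supp k$. Then for all small $\epsilon>0$:
\begin{enumerate}
\item[(a)] $g_\epsilon$ is complete;
\item[(b)] $\Scal^{g_\epsilon}\geq-n(n-1)$;
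\item[(c)] in $\E$ we have $a\geq c_\epsilon V$ on $\supp w_\epsilon$ for some $c_\epsilon>0$, and both $w_\epsilon$ and $g_\epsilon-g$ lie in $C^{2,\alpha}_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $df_0(Z)=0$, we have $|df_0|_{g_\epsilon}=|df_0|_g\leq2$. As $f_0$ is proper, $g_\epsilon$ is complete.

(b) Let $t=w/(\epsilon G)$. On $M_0$ we compute
\[
Lw_\epsilon=\beta'(t)\,Lw+\big(\beta(t)-t\beta'(t)\big)\,\epsilon LG+\epsilon G\,\beta''(t)|\nabla t|^2.
\]
The last two terms are nonnegative, by \eqref{eq:beta}, $LG\leq0$ and convexity. Using \eqref{eq:w} and \eqref{eq:sandwich} we get
\[
-Lw_\epsilon\leq\beta'(t)\,h(1-w)\leq h(1-w_\epsilon).
\]
We insert $\varphi=1-w_\epsilon$ into \eqref{eq:scal} and use $1-\varphi^2\geq w_\epsilon$. This gives
\[
\Scal^{g_\epsilon}+n(n-1)\geq2(P-h)+w_\epsilon\varpi^2\geq w_\epsilon\varpi^2-2k.
\]
Off $\supp k$ the right hand side is nonnegative. On the compact set $\supp k\subset M_0$ the function $G$ is bounded, so by \eqref{eq:sandwich} the right hand side is positive for small $\epsilon$. Near $F$ we have $g_\epsilon=g$ and $P\geq0$.

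(c) It suffices to consider large $r$. On $\supp w_\epsilon$,
\[
CV^{-n}\geq w\geq\epsilon G\geq\epsilon V^{\frac12-n}a^{-\frac12},
\]
so that $a\geq c_\epsilon V$. Since $|\nabla a|\leq CV$, such a bound persists on balls of a fixed radius centred at points of $\supp w_\epsilon$.

On these balls $\log(a/V)$ and $\theta$ are uniformly bounded in $C^{2,\alpha}$. The functions $w$ and $v$ from Proposition \ref{prop:G} are $O(V^{-n})$ and are annihilated by $L$. By the interior Schauder estimates, $V^nw$ and $V^nG$ are uniformly bounded in $C^{2,\alpha}$ on smaller balls. Moreover, $V^nG$ has a positive lower bound by \eqref{eq:aV}. The claim follows from the definitions of $w_\epsilon$ and $g_\epsilon$.
\end{proof}

\section{A reduction argument for the energy--angular momentum inequality}\label{sec:mass}

We first compute the effect of the deformation on the mass.

\begin{proposition}\label{prop:masschange}
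In the setting of Proposition \ref{prop:metric}, the metric $g_\epsilon$ satisfies the conditions of Definition \ref{def:AdS}, and
\begin{equation}\label{eq:masschange}
\M_{g_\epsilon}(V)=E-2c_n\lim_{R\to\infty}\frac nR\int_{A_R}Vw_\epsilon.
\end{equation}
Consequently,
\begin{equation}\label{eq:key}
E\geq2c_n\limsup_{R\to\infty}\frac nR\int_{A_R}Vw_h\geq2c_n\,\C(h).
\end{equation}
\end{proposition}

\begin{proof}
Let $e_b=Z/|Z|_b$ and $\theta_b=b(e_b,\cdot)$. By Proposition \ref{prop:metric}(c),
\[
g_\epsilon-g=-2w_\epsilon\,\theta_b\otimes\theta_b+O(V^{-n-\tau})
\]
in $C^1$. The error term does not contribute to \eqref{eq:mass}.

Consider a tensor $\gamma=f\,\theta_b\otimes\theta_b$. We have $\theta_b(\partial_r)=0$ and $b(\nabla^b_{e_b}e_b,\partial_r)=-\partial_r\log|Z|_b=-\coth r$. Hence
\[
(\div_b\gamma)(\partial_r)=-f\coth r,\qquad\tr_b\gamma=f,\qquad\gamma(\nabla^bV,\cdot)=0.
\]
The integrand of \eqref{eq:mass} with $N=V$ is therefore $-V\partial_rf-f/\sinh r$.

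We take $f=-2w_\epsilon$ and put $H(R)=\int_{S_R}Vw_\epsilon\,d\mu^b$. Both $H$ and $H'$ are bounded. The fluxes of $g_\epsilon$ and $g$ through $S_R$ differ by
\[
2\int_{S_R}V\partial_rw_\epsilon\,d\mu^b+o(1)=2\big(H'(R)-nH(R)\big)+o(1).
\]
In particular the flux of $g_\epsilon$ is bounded. Since $\Scal^{g_\epsilon}+n(n-1)\geq0$, the integrability condition of Definition \ref{def:AdS} holds for $g_\epsilon$, and its flux converges. The limit equals the limit of the averages over $(r_0,R)$, to which $H'$ does not contribute. This proves \eqref{eq:masschange}.

By Proposition \ref{prop:metric} and Theorem \ref{thm:PMT}, $\M_{g_\epsilon}(V)\geq0$. The function $|Z|_b/\sinh r$ is independent of $r$, and its power $-\frac12$ is integrable on $S^{n-1}$. So Proposition \ref{prop:G} gives $\int_{S_R}VG\leq C$ for large $R$. Together with \eqref{eq:sandwich} and \eqref{eq:masschange}, this yields
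\[
E\geq2c_n\limsup_{R\to\infty}\frac nR\int_{A_R}Vw_h-C\epsilon,
\]
with $C$ independent of $\epsilon$. Letting $\epsilon\to0$ proves the first inequality in \eqref{eq:key}. The second follows from \eqref{eq:aV} and Proposition \ref{prop:solution}(c).
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M^n,g,K)$, $n\geq4$, be a maximal initial data set that is asymptotically anti-de Sitter along $\E$ and satisfies the dominant energy condition. Suppose that $g$ has a rotation field $Z$, equal to $\sum_i\lambda_i\partial_{\phi_i}$ in $\E$. Then
\begin{equation}\label{eq:main}
E\geq|\J(Z)|=|\lambda_1\J_1+\dots+\lambda_m\J_m|.
\end{equation}
If equality holds, then $K\equiv0$, $\Scal^g\equiv-n(n-1)$ and $E=0$. If moreover $M\setminus\E$ is compact, then $(M,g,K)$ is the slice $(\mathbb H^n,b,0)$ of anti-de Sitter spacetime.
\end{theorem}

\begin{proof}
\emph{The inequality.} Let $\chi_l$ be an increasing sequence of smooth cutoff functions with values in $[0,1]$. We take them to depend only on $r$ in $\E$, to vanish for $r\geq l+1$, and to equal $1$ on $M\setminus\{r>l\}$. Then $h_l:=\chi_lP$ is admissible. Since $VP\in L^1(\E)$, we have $\int_Ma(P-h_l)\to0$. Proposition \ref{prop:J} gives
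\begin{equation}\label{eq:Cl}
\liminf_{l\to\infty}2c_n\,\C(h_l)\geq|\J(Z)|.
\end{equation}
By \eqref{eq:key} with $k\equiv0$, we have $E\geq2c_n\C(h_l)$ for every $l$. This proves \eqref{eq:main}.

\emph{Strictness when $P\not\equiv0$.} Fix $l_0$ with $h_{l_0}\not\equiv0$, and let $w_0:=w_{h_{l_0}}$. By Proposition \ref{prop:solution}(b), $w_0>0$ on $M$ and $w_0\geq cV^{-n}$ in $\E$. Moreover $w_h\geq w_0$ whenever $h\geq h_{l_0}$. In each of two cases we find $\delta>0$, independent of $l$, such that
\begin{equation}\label{eq:gap}
E\geq2c_n\,\C(h_l)+\delta\quad\text{for all }l\geq l_0.
\end{equation}
By \eqref{eq:Cl}, this gives $E>|\J(Z)|$.

Suppose first that $n$ is odd or that some $|\lambda_i|<1$. Then there are $c'>0$ and an open cone in $\E$ on which $a\leq(1-c')V$ for large $r$. Using \eqref{eq:aV} off this cone, we obtain
\[
\liminf_{R\to\infty}\frac1R\int_{A_R}(V-a)\,w_{h_l}\geq c''>0,
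\]
where $c''$ depends only on $c$, $c'$ and the cone. Now \eqref{eq:gap} follows from the first inequality in \eqref{eq:key} and Proposition \ref{prop:solution}(c).

Suppose next that $n=2m$ and all $|\lambda_i|=1$. Then $Z$ generates a Hopf fibration of the spheres $S_R$. Its twist with respect to $b$ is $\sqrt{n-2}/\sinh r$, and its twist with respect to $g$ differs from this by $O(V^{-\tau})$. So $\varpi>0$ for large $r$.

Choose an invariant $k\in C_c^\infty(M_0)$ with $k\geq0$, $k\not\equiv0$ and $2k<w_0\varpi^2$ on $\supp k$. Then Proposition \ref{prop:metric} applies to $h=h_l+k$. From \eqref{eq:key} and the variational definition of $\C$ we get
\[
\frac{E}{2c_n}\geq\C(h_l+k)\geq\C(h_l)+\int_Ma\,k\,(1-w_{h_l+k})^2.
\]
It remains to bound the last integral from below. We have $-Lw_{h_l+k}\leq P+k=O(V^{-\tau})$. By Lemma \ref{lem:infinity} and the maximum principle, $w_{h_l+k}\leq CV^{-\tau}$ in $\E$, with $C$ independent of $l$. Thus $1-w_{h_l+k}\geq\frac12$ on a fixed sphere. The potentials $h_l+k$ are locally uniformly bounded, so the Harnack inequality gives a uniform positive lower bound for $1-w_{h_l+k}$ on $\supp k$. This proves \eqref{eq:gap}.

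\emph{Equality.} By the previous step, equality in \eqref{eq:main} implies $P\equiv0$. Then $K\equiv0$ by \eqref{eq:P}, so $E=|\J(Z)|=0$. The last assertion is Theorem \ref{thm:HJM}.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $(M^n,g,K)$, $n\geq4$, be a maximal asymptotically anti-de Sitter initial data set satisfying the dominant energy condition. Suppose that each $\partial_{\phi_i}$ extends to a Killing field of $g$. Then
\[
E\geq|\J_1|+\dots+|\J_m|,
\]
with the same equality statement as in Theorem \ref{thm:main}.

If in addition $n$ is even and $K$ is invariant under these rotations, then every future causal Killing field of anti-de Sitter spacetime has nonnegative charge. That is, $\M_g(N)+\J(Y)\geq0$ whenever $N\in\mathcal N$ and $Y$ is a Killing field of $b$ with $N\geq|Y|_b$.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm:main} with signs $\lambda_i=\pm1$ chosen so that $\lambda_i\J_i=|\J_i|$.

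For the second, note that the charge is unchanged if $(N,Y)$ is averaged over the torus of rotations. The condition $N\geq|Y|_b$ is convex, so it is preserved. As $n=2m$, the average has the form $(\kappa V,\sum\lambda_i\partial_{\phi_i})$, and letting $r\to\infty$ shows that $|\lambda_i|\leq\kappa$. Its charge is $\kappa E+\sum\lambda_i\J_i$, which is nonnegative by the first claim.
\end{proof}

\begin{remark}
The constant in \eqref{eq:main} is optimal. For $n=4$, consider the two-ended maximal slices of the Myers--Perry--anti-de Sitter black holes with both rotation parameters equal to $\omega\in(0,1)$. They satisfy the hypotheses of Corollary \ref{cor:torus}, and $(|\J_1|+|\J_2|)/E=4\omega/(3+\omega^2)$, see \cite{GPP}. This ratio tends to $1$ as $\omega\to1$.

Non-spin manifolds carrying the required torus action include $\mathbb{CP}^2$ with a point removed and its equivariant blow-ups.
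\end{remark}

\begin{remark}
In the proof of \eqref{eq:main}, maximality enters only through the bound $P\geq|J|+|X|^2$ in Proposition \ref{prop:J}. For general $K$ one repeats that proof with $K-(\tr_gK)g$ in place of $K$. So \eqref{eq:main} holds whenever the dominant energy condition is satisfied and $(\tr_gK)^2\leq|K|^2-2|X|^2$ on $M_0$. This is the case, for example, if the trace of $K$ over $Z^\perp$ vanishes.

The Killing equation, on the other hand, is essential to \eqref{eq:scal}. We do not know whether \eqref{eq:BPS} holds on non-spin manifolds without any symmetry.
\end{remark}

\end{document}
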